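\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Rational surfaces in hypersurfaces without planes]{Rational surfaces in very general hypersurfaces without planes}
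\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^n$ be a very general hypersurface of large degree $d$ that contains no plane. We prove that $X$ receives no generically finite morphism from any member of a fixed family of rational surfaces of dimension at most $1.01^d$. We also prove that every rational surface mapping generically finitely to $X$ satisfies $H\cdot K\geq (d^2/192-3)H^2$. Both results hold for all surfaces that are not of general type, and for this class the exponential and quadratic orders of growth are optimal. The range of degrees, roughly $d>\sqrt{6n}$, is optimal as well. Beheshti and Riedl had treated families of dimension linear in $n$, and bounded ratios $H\cdot K/H^2$, for $d$ larger than about $0.88n$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex hypersurface of degree $d\leq n$ in $\PP^n$ is rationally connected. If it is unirational, then it is also covered by rational surfaces. Koll\'ar proposed to separate the two notions by showing that such surfaces need not exist, which leads to the following problem.

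\begin{question}\label{q-main}
Does a very general Fano hypersurface of large degree contain a rational surface?
\end{question}

The answer is expected to be negative when $d$ is close to $n$. It is positive when the hypersurface contains a plane. Throughout the paper $n,d\geq3$, and we put
\[
\delta=\binom{d+2}{2}-3(n-2).
\]
A general hypersurface contains no plane exactly when $\delta>0$ \cite{DM}.

Several kinds of rational surfaces have been excluded. Beheshti and Starr \cite{BS} show that hypersurfaces of index one are not swept out by del Pezzo surfaces. Riedl and Yang \cite{RY} exclude rational curves in the variety of lines when $n\leq(d+1)(d+2)/6$. They also exclude any fixed family of varieties when $n$ is fixed and $d$ is sufficiently large. Beheshti and Riedl \cite{BR18} exclude rational surfaces ruled by smooth rational curves of degree up to about $d/\sqrt n$. Far from the Fano range, for $d\geq 3n/2$, Coskun and Riedl \cite{CR20} show that every rational curve is a line.

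The closest result to ours is \cite[Theorem 1.2]{BR21}. There Beheshti and Riedl exclude the members of a fixed $k$-dimensional family of rational surfaces when
\[
n\geq d>\tfrac12(2-\sqrt2)(3n+k+1)+2.
\]
This requires $d>0.87n$ and $k<0.42n$. For fixed $\alpha$ and fixed $\lambda>\frac32(2-\sqrt2)$, they also exclude rational surfaces with $H\cdot K\leq\alpha H^2$ when $d\geq\lambda n$ and $n$ is large. Here $H$ is the pullback of the hyperplane class and $K$ is the canonical class of the surface. We extend both statements to the whole range $\delta>0$, with $k$ exponential and $\alpha$ quadratic in $d$.

\begin{theorem}\label{thm-main}
Let $X\subset\PP^n_\CC$ be a hypersurface of degree $d$, where $\binom{d+2}{2}>3(n-2)$.
\begin{enumerate}
\item (cf.\ Corollary \ref{cor-family}) Suppose that $d\geq d_0$, where $d_0$ is an absolute constant. Let $\mathcal S\to B$ be a family of smooth projective surfaces not of general type, with $\dim B\leq1.01^d$. If $X$ is very general with respect to this family, then no fiber has a generically finite morphism to $X$.
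\item (cf.\ Corollary \ref{cor-HK}) If $X$ is very general, then every generically finite morphism to $X$ from a smooth projective surface not of general type satisfies
\[
H\cdot K\ \geq\ \Bigl(\max\Bigl\{\frac{2\delta}{11},\frac{d^2}{192}\Bigr\}-3\Bigr)H^2.
\]
\end{enumerate}
\end{theorem}

If $\lambda>0$ is fixed and $d\geq\lambda n$ is large, then (1) holds with $1.39^d$ in place of $1.01^d$, and the coefficient in (2) is asymptotic to $d^2/11$. Part (1) implies that any rational surface mapping generically finitely to $X$ has exponentially large Picard number (Corollary \ref{cor-picard}).

The hypothesis on $(n,d)$ cannot be weakened, because every surface has a finite morphism onto a plane. Some hypothesis on the surface is needed too: the sections of $X$ by general $3$-planes have $H\cdot K=(d-4)H^2$ and lie in a family of dimension less than $\binom{d+3}{3}$. Surfaces ruled by lines show that, for $d\leq 2n-4$, part (1) fails for large $d$ with $3^d$ in place of $1.01^d$, and part (2) fails with the coefficient $\binom{d+1}{2}$ (Remarks \ref{rem-ruled} and \ref{rem-exp}).

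We do not settle Question \ref{q-main}. For $d=n$, a negative answer would follow from part (1) for families of rational surfaces of dimension up to $4^n$, whereas we reach $1.39^n$.

The starting point, as in \cite{BR18,BR21}, is that a surface in $X$ deforms with $X$, so that every form of degree $d$ comes from a section of its normal bundle in $\PP^n$. As in \cite{BR21}, we reduce modulo $p$ and pull back by Frobenius. We then multiply by sections of a line bundle on a double cover of the surface. This bundle is adapted from the construction of lim Ulrich sequences by Ma \cite{Ma} and Iyengar, Ma and Walker \cite{IMW}. When $X$ contains no plane, a smaller bundle than theirs can be used, and this gives bounds that are uniform down to $\delta=1$. Section \ref{sec-canonical} develops this estimate and proves (2). In Section \ref{sec-family} we show that a surface in $X$ that is not of general type has an exponentially large Hilbert function, and we deduce (1).

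\section{The canonical degree of a surface}\label{sec-canonical}

We assume from now on that $\delta>0$. Let $R_j$ be the space of forms of degree $j$ on $\PP^n$. Fix a countable subfield $\KK\subset\CC$, and let $X=V(F)$, where the coefficients of $F\in R_d$ are algebraically independent over $\KK$. A very general hypersurface has such an equation, and such an $X$ contains no plane.

Let $f:S\to X$ be a morphism from a smooth connected projective surface, generically finite onto its image $Y$. Put $e=H^2$. Blowing up $S$ does not change $e$, $H\cdot K$ or the Kodaira dimension, so we assume that the Gauss map of $Y$ is a morphism on $S$. The linear forms vanishing on the embedded tangent planes then form a subbundle $\cC\subset R_1\otimes\OO_S$ of rank $n-2$. Set
\[
N=\cC^\vee(H),\qquad D=c_1(\cC^\vee).
\]
The bundle $N$ is the quotient of $f^*T_{\PP^n}$ by the saturation of $T_S$, and the differential of $F$ gives a map $dF:N\to\OO_S(dH)$. The divisor $D$ is nef. The saturation of $T_S$ has first Chern class $3H-D$, so
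\begin{equation}\label{eq-D}
K+3H-D\ \text{ is effective.}
\end{equation}

We say that \emph{the source of $f$ has at most $k$ moduli} if $f$ factors through a smooth projective surface $S_0$ that can be defined over a subfield of $\CC$ of transcendence degree at most $k$ over $\KK$. The following is standard deformation theory; compare \cite[Proposition 2.4(a)]{BR18}.

\begin{proposition}\label{prop-deform}
The image of $dF:H^0(N)\to H^0(\OO_S(dH))$ contains $f^*R_d$. If the source of $f$ has at most $k$ moduli, then the image of $H^0(f^*T_{\PP^n})$ contains $f^*W$ for a subspace $W\subset R_d$ of codimension at most $k$.
\end{proposition}

\begin{proof}
Let $\partial$ be a derivation of $\CC$ over $\KK$. Base change along the homomorphism $\CC\to\CC[\epsilon]/(\epsilon^2)$, $a\mapsto a+\epsilon\,\partial a$, gives a first order deformation of $S\to\PP^n$ with image in $V(F+\epsilon\,\partial F)$. Its class in $H^0(N)$ is sent by $dF$ to $-f^*(\partial F)$. The linear map $\partial\mapsto\partial F$ is onto $R_d$, by the choice of $F$. This proves the first claim.

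The derivations that vanish on the field of definition of $S_0$ form a subspace of codimension at most $k$. For these the deformation of $S_0$ is trivial, so the deformation of $S_0\to\PP^n$ is given by a section of the pullback of $T_{\PP^n}$. Pulling this section back to $S$ proves the second claim.
\end{proof}

We next use the absence of planes to control syzygies on a hyperplane section. For general $h\in R_1$, the curve $\Gamma=V(f^*h)$ is smooth and connected, and $\deg H|_\Gamma=e$. For a three-dimensional subspace $\Lambda\subset R_1$ without base points on $\Gamma$, set
\[
M_j=\ker\bigl(\Sym^j\Lambda\otimes\OO_\Gamma\to\OO_\Gamma(jH)\bigr).
\]
Thus $M_1$ has rank two and determinant $\OO_\Gamma(-H)$, and $M_j$ is a quotient of $M_1\otimes\Sym^{j-1}\Lambda$.

One observation will be used twice. Let $\cP$ be a globally generated bundle of rank two on $\Gamma$, with determinant $\cA$ and with a surjection onto $\OO_\Gamma(H)$. A general section exhibits $\cP$ as an extension of $\cA$ by $\OO_\Gamma$. Therefore
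\begin{equation}\label{eq-filtration}
\begin{gathered}
\ker\bigl(\Sym^j\cP\to\OO_\Gamma(jH)\bigr)=\cA(-H)\otimes\Sym^{j-1}\cP\\
\text{has a filtration with quotients }\cA^{i}(-H),\quad 1\leq i\leq j.
\end{gathered}
\end{equation}

The next proof combines the scroll construction of \cite{ClR,CR19} with the argument of the Grauert--M\"ulich theorem.

\begin{lemma}\label{lem-scroll}
For general $h$ and $\Lambda$, every line subbundle of $M_1$ has degree at most $-e/d$.
\end{lemma}

\begin{proof}
Suppose not. Having a line subbundle of degree greater than $-e/d$ is a closed condition. It therefore holds whenever $\Gamma$ is smooth and $\Lambda$ has no base points on $\Gamma$. We will produce a plane in $X$.

\emph{Step 1: a scroll through $\Gamma$.} Fix a general $h$, and choose $x_0,x_1\in R_1$ without common zeros on $\Gamma$. For a pair $\xi=(\xi_0,\xi_1)$ of rational functions on $\Gamma$, let $Z(\xi)$ be the smallest effective divisor bounding the poles of both. The kernel of $(x_0,x_1):\OO_\Gamma^2\to\OO_\Gamma(H)$ is $\OO_\Gamma(-H)$. Hence
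\begin{equation}\label{eq-unique}
\xi_0x_0+\xi_1x_1=0\ \text{ and }\ \deg Z(\xi)<e\quad\Longrightarrow\quad\xi=0.
\end{equation}
For $x\in R_1$ outside $\langle x_0,x_1\rangle$, our assumption gives a nonzero relation $c_0x_0+c_1x_1+cx=0$ whose coefficients are sections of a line bundle of degree less than $e/d$. By \eqref{eq-unique}, $c\neq0$. So every $x\in R_1$ can be written on $\Gamma$ as
\[
x=\xi_0(x)x_0+\xi_1(x)x_1,\qquad\deg Z(\xi(x))<e/d.
\]
Since $d\geq3$, \eqref{eq-unique} shows that $\xi(x)$ is unique and that $\xi(x+x')=\xi(x)+\xi(x')$. Thus $\xi$ is linear, and the divisor $Z=Z(\xi(x))$ for general $x$ bounds the poles of every $\xi(x)$.

Let $\cP$ be the image of $\xi:R_1\otimes\OO_\Gamma\to\OO_\Gamma(Z)^2$. It has rank two, and evaluation factors as
\[
R_1\otimes\OO_\Gamma\twoheadrightarrow\cP\twoheadrightarrow\OO_\Gamma(H).
\]
Moreover, $\cP$ lies in the kernel of the surjection $(x_0,x_1):\OO_\Gamma(Z)^2\to\OO_Z(H+Z)$. So $\cA=\det\cP$ has degree $a\leq\deg Z<e/d$.

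The form $F$ gives a section of the bundle \eqref{eq-filtration} with $j=d$. All quotients in its filtration have negative degree, so this section vanishes. Hence for each $y\in\Gamma$, the line $\ell(y,h)$ through $f(y)$ defined by $\cP_y$ lies in $X$. The same argument with $j=1$ shows that $\ell(y,h)\subset V(h)$.

\emph{Step 2: varying the hyperplane.} Let $M=\ker(R_1\otimes\OO_S\to\OO_S(H))$. On $\Gamma$ we have an exact sequence
\[
0\to\cM\to M|_\Gamma\to\cK\to0,
\]
where $\cM=\ker(R_1\otimes\OO_\Gamma\to\cP)$ and $\cK=\cA(-H)$. The bundle $\cM\otimes\cA=\bigwedge^{n-2}\cM^\vee$ is globally generated, and $3a<e$. It follows that $\cK$ is the last Harder--Narasimhan quotient of $M|_\Gamma$, and that
\begin{equation}\label{eq-GM}
\Hom(\cM\otimes\cM,\cK)=0.
\end{equation}

By the relative Harder--Narasimhan filtration, the quotients $\cK$ form an algebraic family over an open set of $h$. The incidence variety $\{(y,h):h(f(y))=0\}$ is the total space of $M$. Differentiating the quotient along its fibers over $S$ gives, on each general $\Gamma$, a homomorphism $M|_\Gamma\to\cM^\vee\otimes\cK$. By \eqref{eq-GM} it vanishes on $\cM$, so it has rank at most one.

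Now fix a general $y\in S$. We have shown that the rational map $h\mapsto\ell(y,h)$, from $M_y$ to the space $\PP^{n-1}$ of lines through $f(y)$, has rank at most one. It is not constant, because $\ell(y,h)\subset V(h)$. So the closure of its image is an irreducible curve $E$. The variety
\[
\{(\ell,h)\in E\times M_y:\ell\subset V(h)\}
\]
is irreducible of dimension $n$, and has degree $\deg E$ over $M_y$. Our map gives it a rational section, so $\deg E=1$. The lines parametrized by $E$ therefore sweep out a plane in $X$, a contradiction.
\end{proof}

We now construct the double cover. Choose a general net of linear forms, giving a morphism $S\to\PP^2$. Choose a general conic in $\PP^2$ and a general tangent line to it. This line corresponds to a general $h\in R_1$, and we fix a general $\Lambda$, so that Lemma \ref{lem-scroll} applies. Put $\Lambda^+=\Lambda\oplus\CC h$. Let $\PP^1\times\PP^1\to\PP^2$ be the double cover branched along the conic, and set
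\[
T=S\times_{\PP^2}(\PP^1\times\PP^1).
\]
By Bertini's theorem, $T$ is a smooth connected double cover of $S$. We use the same letters for sheaves on $S$ and for their pullbacks to $T$. Intersection numbers are taken on $S$ unless they carry the subscript $T$.

The tangent line splits into two rulings of $\PP^1\times\PP^1$. So the divisor of $h$ on $T$ is $\Gamma_1+\Gamma_2$, where each $\Gamma_i$ is a fiber of a morphism $T\to\PP^1$ and maps isomorphically onto $\Gamma$. In particular,
\[
(\Gamma_i^2)_T=0,\qquad(\Gamma_1\cdot\Gamma_2)_T=e,\qquad(\Gamma_i\cdot A)_T=H\cdot A
\]
for every divisor $A$ on $S$.

To \emph{reduce modulo $p$} will mean the following. We spread out the finitely many varieties, sheaves, maps and sections under discussion over a finitely generated subring of $\CC$. We then pass to the geometric fiber over a closed point in a sufficiently small open subset of its spectrum. This preserves smoothness, connectedness, intersection numbers, global generation, ampleness, the given exact sequences, and the nonvanishing of the given sections.

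After reduction, $q$ denotes a power of $p$ and $\Phi$ the $q$-th power Frobenius morphism. Constants in $O(\cdot)$ are independent of $q$. We use three standard facts.
\begin{itemize}
\item[(a)] If $A$ is a nef divisor and $A'$ a fixed divisor on a smooth projective surface, then $h^0(tA+A')=t^2A^2/2+O(t)$ and $h^1(tA+A')=O(t)$.
\item[(b)] If every line bundle quotient of a bundle $\cF$ on a curve of genus $g$ has nonnegative degree, then $h^1(\cF)\leq2g\rk\cF$. Indeed, otherwise some nonzero map from $\cF$ to the canonical bundle vanishes at $2g$ points.
\item[(c)] A possibly $\mathbb Q$-twisted bundle on a complex curve is ample if all of its nonzero quotients have positive degree (Hartshorne; see \cite[Section 6.4]{Laz}).
\end{itemize}

Let $\eta\in\{0,\frac13\}$, and put
\[
q'=\lceil(1-\eta)q\rceil,\qquad L=q\Gamma_1+(q+q')\Gamma_2.
\]
The choice $\eta=0$ is the one suggested by \cite{Ma,IMW}. By (a),
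\begin{equation}\label{eq-LH}
h^0(T,L+qH)=2(3-\eta)eq^2+O(q).
\end{equation}
Let $V_j\subset H^0(T,L+jqH)$ be the span of the products $G^qs$, where $G\in\Sym^j\Lambda^+$ and $s\in H^0(T,L)$. Finally, set
\[
v_\eta(j)=(j+1)(j+2-\eta)-\tfrac12\eta^2dj.
\]

\begin{proposition}\label{prop-lower}
After reduction modulo $p$, for $0\leq j\leq d$ we have
\[
\dim V_j\geq v_\eta(j)\,eq^2-O(q).
\]
\end{proposition}

\begin{proof}
We first show that for $1\leq j\leq d$,
\begin{equation}\label{eq-curve}
\begin{aligned}
h^1\bigl(\Gamma,(\Phi^*M_j)(qH)\bigr)&=O(1),\\
h^1\bigl(\Gamma,(\Phi^*M_j)(q'H)\bigr)&\leq\tfrac12\eta^2deq+O(1).
\end{aligned}
\end{equation}
The bundle $M_1(H)=M_1^\vee$ is globally generated, and hence so is $M_j(H)$. This gives the first estimate, and also the second when $\eta=0$. For $\eta=\frac13$ we distinguish two cases, before reducing modulo $p$.

Suppose that all line subbundles of $M_1$ have degree less than $-e/3$. Then the twist of $M_1$ by $\frac23H$ is ample by (c), and it remains ample modulo $p$. So every line bundle quotient of $(\Phi^*M_1)(q'H)$ has positive degree. The estimate follows from (b), since $M_j$ is a quotient of a sum of copies of $M_1$.

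Otherwise, by Lemma \ref{lem-scroll}, there is a line subbundle $\cA^{-1}\subset M_1$ with $e/d\leq\deg\cA\leq e/3$. Apply \eqref{eq-filtration} to $\cP=(\Lambda\otimes\OO_\Gamma)/\cA^{-1}$. The kernel of $\Sym^j\Lambda\otimes\OO_\Gamma\to\Sym^j\cP$ is $\cA^{-1}\otimes\Sym^{j-1}\Lambda$. Thus $M_j$ has a filtration whose quotients are copies of $\cA^{-1}$, together with one copy of $\cA^i(-H)$ for each $1\leq i\leq j$. After pulling back by $\Phi$ and twisting by $q'H$, the former have positive degree and the latter have degree at least $eq(\frac id-\frac13)$. Since
\[
\sum_{i\geq1}\max\Bigl\{\frac13-\frac id,0\Bigr\}\leq\frac d{18},
\]
this proves \eqref{eq-curve}.

Now consider the chain of divisors $0=Z_0<Z_1<\dots<Z_{2q}=q(\Gamma_1+\Gamma_2)$ obtained by adding $\Gamma_2$ in each of the first $q$ steps and $\Gamma_1$ in each of the last $q$. The restriction of $L-Z_i$ to the curve $Z_{i+1}-Z_i\cong\Gamma$ is $\OO_\Gamma(q_iH)$, where $q_i=q$ for $i<q$ and $q_i=q'$ for $i\geq q$. Let $E_i\subset H^0(\Gamma,q_iH)$ be the image of $H^0(T,L-Z_i)$. By (a),
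\[
\sum_i\dim E_i=h^0(T,L)-h^0(T,q'\Gamma_2)=q(q+q')e+O(q).
\]
By Riemann--Roch, $\sum_ih^0(\Gamma,q_iH)$ has the same value up to $O(q)$. So the codimensions of the $E_i$ add up to $O(q)$.

Filter $V_j$ by vanishing along the $Z_i$. The last term contains $h^qV_{j-1}$, and the $i$-th graded piece contains the products $G^qs$ with $G\in\Sym^j\Lambda$ and $s\in E_i$. Replacing each $E_i$ by $H^0(\Gamma,q_iH)$ changes the sum of the dimensions spanned by these products by $O(q)$. After this replacement, the products span a subspace of $H^0(\Gamma,(jq+q_i)H)$ of codimension at most $h^1((\Phi^*M_j)(q_iH))$. Summing over $i$ and using \eqref{eq-curve}, we obtain
\[
\dim V_j-\dim V_{j-1}\geq\bigl(2j+2-\eta-\tfrac12\eta^2d\bigr)eq^2-O(q).
\]
Since $\dim V_0=(2-\eta)eq^2+O(q)$, the result follows by induction on $j$.
\end{proof}

Set $\Delta_\eta=v_\eta(d)-2(3-\eta)(n-2)$. A direct computation gives
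\begin{equation}\label{eq-Delta}
\Delta_0=2\delta,\qquad\Delta_{1/3}=\frac{d^2-2+32\delta}{18}>\frac{d^2}{18}.
\end{equation}

\begin{theorem}\label{thm-inequality}
For $\eta\in\{0,\frac13\}$ we have
\[
\Delta_\eta\,H^2\leq(5-\eta)\,D\cdot H+D^2.
\]
\end{theorem}

\begin{proof}
Use Proposition \ref{prop-deform} to lift a basis of $\Sym^d\Lambda^+$ to sections of $N$. Since $N(-H)$ is globally generated of rank $n-2$, a choice of $n-3$ general sections gives a complex
\[
0\to\OO_S(H)^{n-3}\to N\to\OO_S(H+D)\to0
\]
that is exact outside a finite set. Reduce these data modulo $p$. If $dF(w)=G$, then $\Phi^*(dF)$ sends $\Phi^*w$ to $G^q$. Consequently
\begin{equation}\label{eq-contain}
V_d\subset\operatorname{im}\bigl(H^0(T,(\Phi^*N)(L))\to H^0(T,L+dqH)\bigr).
\end{equation}
The pulled-back complex is still exact outside a finite set, and sections of vector bundles extend across finite sets. Hence
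\[
\dim V_d\leq(n-3)\,h^0(T,L+qH)+h^0(T,L+qH+qD).
\]
By (a) and \eqref{eq-LH}, the right side equals
\[
\bigl(2(3-\eta)(n-2)e+(5-\eta)D\cdot H+D^2\bigr)q^2+O(q).
\]
Compare with Proposition \ref{prop-lower} and let $q$ tend to infinity.
\end{proof}

\begin{corollary}\label{cor-HK}
If $S$ is not of general type, then
\[
H\cdot K\geq\Bigl(\max\Bigl\{\frac{2\delta}{11},\frac{d^2}{192}\Bigr\}-3\Bigr)H^2.
\]
\end{corollary}

\begin{proof}
Siu's criterion \cite[Theorem 2.2.15]{Laz} says that a difference $A-A'$ of nef divisors on a surface is big if $A^2>2A\cdot A'$. Since $K$ is not big, \eqref{eq-D} shows that $D-3H$ is not big. Hence $D^2\leq6D\cdot H$. Theorem \ref{thm-inequality} and \eqref{eq-D} now give
\[
\Delta_\eta H^2\leq(11-\eta)\,D\cdot H\leq(11-\eta)(H\cdot K+3H^2).
\]
The two values in \eqref{eq-Delta} give the two bounds.
\end{proof}

\begin{remark}\label{rem-ruled}
The order $d^2$ is optimal. Suppose that $d\leq2n-4$, and let $s=\lceil(d+4)/2\rceil$. The lines on a section of $X$ by a general $\PP^s$ form a smooth variety of dimension $2s-3-d\in\{1,2\}$, with canonical bundle $\OO(\binom{d+1}{2}-s-1)$ in the Pl\"ucker embedding (see \cite{RY}). Take a component of this variety if it is a curve, and of a general hyperplane section otherwise. If the resulting curve has degree $e$ and genus $g$, then the ruled surface over it has $H^2=e$ and
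\[
H\cdot K=2g-2-e<\binom{d+1}{2}H^2.
\]
\end{remark}

\section{Morphisms from a fixed family of surfaces}\label{sec-family}

We keep the notation of Section \ref{sec-canonical}. Our first aim is to show that, if $S$ is not of general type, then a general projection of $Y$ to a projective space of dimension proportional to $d$ lies on no hypersurface of degree $d$. We detect equations of projections through their differentials.

Slopes of sheaves on $S$ are taken with respect to $H$. They agree with slopes on the normal surface in the Stein factorization of $f$, on which $H$ is ample. So Harder--Narasimhan filtrations exist. Flenner's theorem \cite[Theorem 7.1.1]{HL} also applies: a semistable sheaf remains semistable on a general member of $|aH|$, for a sufficiently large and divisible $a$.

For a subspace $U\subset R_1$, put $\cC_U=\cC\cap(U\otimes\OO_S)$. Let $\cB_U\subset\cC_U$ be the part of the Harder--Narasimhan filtration with slopes at least $-(d-1)e$. Both sheaves are saturated in $U\otimes\OO_S$, hence locally free. The sheaf $\cB_U$ contains every subsheaf of $\cC_U$ whose minimal slope is at least $-(d-1)e$. It is also the largest subsheaf of $\cC_U$ on which the additive function
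\[
\varphi(\cF)=c_1(\cF)\cdot H+(d-1)e\rk\cF
\]
attains its maximum. We write $\cB=\cB_{R_1}$.

If $G\in\Sym^jU$ vanishes on $Y$ and $j\leq d$, then its differential is a map $\OO_S((1-j)H)\to\cC_U$, and its image lies in $\cB_U$. If $G$ is nonzero of the least possible degree, then this map is nonzero. Therefore
\begin{equation}\label{eq-noequations}
\cB_U=0\quad\Longrightarrow\quad\Sym^jU\to H^0(S,jH)\text{ is injective for all }j\leq d.
\end{equation}
Applied to $F$, the same observation shows that $\cB\neq0$, and that $dF:N\to\OO_S(dH)$ factors through $\cB^\vee(H)$.

Let $U$ be very general of dimension $m$, with $3\leq m\leq n+1$. Then $\cC_U$ has rank $m-3$. The numbers $b(m)=\rk\cB_U$ and $\varphi(m)=\varphi(\cB_U)$ depend only on $m$. Let $m_0\geq4$ be the least integer with $b(m_0)>0$.

\begin{lemma}\label{lem-stable}
There is an integer $m$ with $m_0\leq m\leq\min\{2m_0-4,n+1\}$ such that, for very general $U$ of dimension $m$, the complex
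\[
0\to\cB_U\to\cB\to(R_1/U)\otimes\OO_S\to0
\]
is exact outside a finite set.
\end{lemma}

\begin{proof}
Let $U_1,U_2$ be very general hyperplanes in a very general subspace of dimension $m+1$. Then
\[
2\varphi(m)=\varphi(\cB_{U_1}\cap\cB_{U_2})+\varphi(\cB_{U_1}+\cB_{U_2})\leq\varphi(m-1)+\varphi(m+1).
\]
So the function $m\mapsto\varphi(m)$ is convex.

Now let $m_0\leq m\leq n$, and let $U\subset U'$ be a very general flag of dimensions $m$ and $m+1$. The sheaf $\cB'=\cB_{U'}\cap(U\otimes\OO_S)$ contains $\cB_U$ and has rank $b(m+1)-1$. Hence $b(m+1)\geq b(m)+1\geq2$. Outside a finite set, $\cB_{U'}^\vee$ is a bundle of rank at least two generated by $U'^\vee$, so a general section from this space has finitely many zeros. Thus $\cB_{U'}\to(U'/U)\otimes\OO_S$ is surjective outside a finite set, and
\[
\varphi(m+1)-(d-1)e=\varphi(\cB')\leq\varphi(m).
\]
Equality holds if and only if $\cB'=\cB_U$. Since $\cB_U$ is saturated, this is equivalent to $b(m+1)=b(m)+1$. By convexity, once equality holds for one value of $m$, it holds for all larger values.

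Take the first $m\geq m_0$ for which equality holds, or $m=n+1$ if there is none. Passing through a very general flag from $U$ to $R_1$ gives the required exactness. The function $i-b(i)$ is strictly decreasing for $m_0\leq i\leq m$. It is at most $m_0-1$ at $i=m_0$, and it is always at least $3$. Hence $m-m_0\leq m_0-4$.
\end{proof}

For $\eta\in\{0,\frac13\}$, put
\[
r_\eta=\Bigl\lceil\frac{\Delta_\eta}{10d+25}\Bigr\rceil.
\]

\begin{proposition}\label{prop-hilbert}
If $S$ is not of general type, then $m_0-2\geq r_\eta$. Consequently
\[
\dim f^*R_i\geq\binom{r_\eta+i}{i}\qquad\text{for }0\leq i\leq d.
\]
\end{proposition}

\begin{proof}
The second assertion follows from the first, by \eqref{eq-noequations} for a very general subspace of dimension $m_0-1$.

Take $m$ and $U$ as in Lemma \ref{lem-stable}, and set
\[
N_U=\cC_U^\vee(H),\qquad Q=\cB^\vee(H),\qquad Q_U=\cB_U^\vee(H).
\]
The composition $N\to Q\to Q_U$ factors through $N_U$, and
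\begin{equation}\label{eq-Q}
0\to\OO_S(H)^{n+1-m}\to Q\to Q_U\to0
\end{equation}
is exact outside a finite set. Since $m\geq4$, the map $\cC\to(R_1/U)\otimes\OO_S$ is also surjective outside a finite set. So $N_U(-H)$ has rank $m-3$, has first Chern class $D$, and is globally generated outside a finite set.

We choose two curves on $S$. The bundle $\cB_U(dH)$ has minimal slope at least $e$. By Flenner's theorem and (c), it is ample on a general curve $\Theta\in|aH|$, for a suitable $a>0$. Next, $D-3H$ is not big, so $D-4H$ is not pseudoeffective. There is therefore a very ample curve $C$ with
\[
D\cdot C\leq4H\cdot C.
\]
We take both curves general, so that they avoid the finite sets above and their preimages $\Theta',C'\subset T$ are smooth and connected. Reduce modulo $p$, including the lifts used in \eqref{eq-contain}, and put
\[
t=\Bigl\lceil\frac{(2d+5)eq}{2H\cdot C}\Bigr\rceil.
\]

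We claim that
\begin{equation}\label{eq-vanishing}
H^0\bigl(T,(\Phi^*Q_U)(L-tC')\bigr)=0.
\end{equation}
A nonzero section is a nonzero map $\Phi^*(\cB_U(dH))\to\OO_T(A)$, where $A=L+(d+1)qH-tC'$. If it vanishes to order $i$ along $\Theta'$, it induces a nonzero map from an ample bundle on $\Theta'$ to $\OO_{\Theta'}(A-i\Theta')$. This forces $(A\cdot H)_T>0$. However,
\[
(A\cdot H)_T\leq3eq+2(d+1)eq-2t\,H\cdot C\leq0,
\]
which proves the claim.

Let $I$ be the image of $H^0(T,(\Phi^*N_U)(L))$ in $H^0(T,(\Phi^*Q_U)(L))$. By \eqref{eq-vanishing}, sections that vanish on the divisor $tC'$ map to zero. Since $\OO_{C'}(C')$ has a nonzero section, filtering $\OO_{tC'}$ gives
\[
\dim I\leq h^0\bigl(tC',(\Phi^*N_U)(L)\bigr)\leq t\,h^0\bigl(C',(\Phi^*N_U)(L)\bigr).
\]
On $C'$, the bundle $(\Phi^*N_U)(L)$ is globally generated, of degree
\[
2q\,D\cdot C+(m-3)(4q+q')H\cdot C\leq(5m-7)q\,H\cdot C.
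\]
By (b) and Riemann--Roch, it follows that
\[
\dim I\leq\tfrac12(5m-7)(2d+5)eq^2+O(q).
\]

Let $J$ be the image of $H^0(T,(\Phi^*N)(L))$ in $H^0(T,(\Phi^*Q)(L))$. Since $dF$ factors through $Q$, \eqref{eq-contain} gives $\dim V_d\leq\dim J$. The map $Q\to Q_U$ sends $J$ into $I$, and \eqref{eq-Q} bounds its kernel. Hence
\[
\dim V_d\leq(n+1-m)\,h^0(T,L+qH)+\dim I.
\]
Apply Proposition \ref{prop-lower} and \eqref{eq-LH}, and let $q$ tend to infinity. Since $4\leq m\leq2(m_0-2)$, we obtain
\[
\Delta_\eta\leq\tfrac12(5m-7)(2d+5)\leq(m_0-2)(10d+25).\qedhere
\]
\end{proof}

We now convert the bound on the Hilbert function into a bound on the number of moduli.

\begin{theorem}\label{thm-moduli}
Suppose that $S$ is not of general type and that the source of $f$ has at most $k$ moduli. Let $\eta\in\{0,\frac13\}$ and $0\leq j\leq d$ satisfy
\begin{equation}\label{eq-j}
v_\eta(j)>2(3-\eta)(n+1).
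\end{equation}
Then
\[
k\binom{j+3}{3}\geq\binom{r_\eta+d-j}{r_\eta}.
\]
\end{theorem}

\begin{proof}
Let $W\subset R_d$ be as in Proposition \ref{prop-deform}. Multiplication defines a linear map
\[
R_{d-j}\to\Hom(\Sym^j\Lambda^+,R_d/W),
\]
whose kernel has codimension at most $k\binom{j+3}{3}$. Suppose that the asserted inequality fails. By Proposition \ref{prop-hilbert}, the kernel then contains a form $P$ that does not vanish on $Y$. For each $G$ in a basis of $\Sym^j\Lambda^+$, lift $PG\in W$ to a section of $f^*T_{\PP^n}$, and reduce modulo $p$.

As in \eqref{eq-contain}, the space $P^qV_j$ lies in the image of $H^0(T,(\Phi^*f^*T_{\PP^n})(L))$. Multiplication by $P^q$ is injective. The Euler sequence, (a) and \eqref{eq-LH} therefore give
\begin{align*}
\dim V_j&\leq(n+1)\,h^0(T,L+qH)+h^1(T,L)\\
&=2(3-\eta)(n+1)eq^2+O(q).
\end{align*}
For large $q$, this contradicts Proposition \ref{prop-lower} and \eqref{eq-j}.
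\end{proof}

\begin{corollary}\label{cor-family}
There is an absolute constant $d_0$ with the following property. Suppose that $d\geq d_0$ and $\delta>0$. Let $\mathcal S\to B$ be a smooth projective family of surfaces not of general type, over a variety of dimension $k\leq1.01^d$. Then no fiber has a generically finite morphism to a very general hypersurface of degree $d$ in $\PP^n$.

For fixed $\lambda>0$, the same holds for $k\leq1.39^d$ when $d\geq\lambda n$ and $d$ is sufficiently large in terms of $\lambda$.
\end{corollary}

\begin{proof}
Take for $\KK$ a countable field of definition of the family. Each fiber is defined over a field of transcendence degree at most $k$ over $\KK$. So Theorem \ref{thm-moduli} applies to any generically finite morphism from a fiber to $X$, after resolving the Gauss map. Suppose that such a morphism exists.

Take $\eta=\frac13$ and $j=\lceil35d/36\rceil$. Since $\delta>0$, we have
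\[
v_\eta(j)\geq j\Bigl(j-\frac d{18}\Bigr)\geq\frac{1155}{1296}d^2,
\qquad
\frac{16}{3}(n+1)\leq\frac{1152}{1296}d^2+O(d),
\]
with an absolute implied constant. So \eqref{eq-j} holds for large $d$. By \eqref{eq-Delta} we have $r_\eta\geq d/180-1$, and also $d-j\geq d/36-1$. Theorem \ref{thm-moduli} and Stirling's formula give
\[
k\geq\bigl(6^6/5^5\bigr)^{d/180-o(d)},
\]
uniformly in $n$. Since $6^6/5^5>14>1.01^{180}$, this contradicts $k\leq1.01^d$ for large $d$.

If $d\geq\lambda n$, take instead $\eta=0$ and $j=\lceil\sqrt{6(n+1)}\rceil$. Then \eqref{eq-j} holds, $j=o(d)$, and $r_0=d/10-o(d)$. This time we obtain
\[
k\geq\bigl(11^{11}/10^{10}\bigr)^{d/10-o(d)},
\]
and $11^{11}/10^{10}>28>1.39^{10}$.
\end{proof}

Beheshti and Riedl \cite{BR21} deduce from their theorem that a rational curve in the space of rational curves on $X$ meets the boundary. We obtain a lower bound for the intersection number.

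\begin{corollary}\label{cor-picard}
Let $d\geq d_0$ and $\delta>0$, and let $X$ be very general. Then every smooth rational surface with a generically finite morphism to $X$ has Picard number greater than $2+\frac12\,1.01^d$.

In particular, consider a morphism from $\PP^1$ to a Kontsevich stack of unmarked genus zero stable maps to $X$. If its image is not contained in the boundary and its curves sweep out a surface, then its intersection number with the boundary exceeds $\frac12\,1.01^d$.
\end{corollary}

\begin{proof}
The plane is excluded by Corollary \ref{cor-family}. A rational surface of Picard number $\rho\geq2$ is obtained from a Hirzebruch surface by $\rho-2$ blowups. These surfaces lie in countably many families of dimension $2\rho-4$, and we apply Corollary \ref{cor-family} to each of them. For the last assertion, the minimal resolution of the total space of the family of curves is a rational surface. Its Picard number is two more than the intersection number with the boundary.
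\end{proof}

\begin{remark}\label{rem-exp}
Exponential growth is optimal in Corollary \ref{cor-family}. Let $d\leq 2n-4$. Once the Pl\"ucker hyperplane is fixed, the ruled surfaces of Remark \ref{rem-ruled} depend, up to finitely many choices, only on a hypersurface of degree $d$ in $\PP^s$. They therefore form a family of dimension less than $\binom{s+d}{d}\leq2^{s+d}$, which is less than $3^d$ for large $d$. A general $X$ receives a generically finite morphism from a member of this family.

For rational surfaces, a large enough improvement of the base would answer Question \ref{q-main} for $d=n$. Suppose that a very general hypersurface of degree $n$ in $\PP^n$ contains a rational surface. Spreading out a resolution gives a family of such surfaces whose base is generically finite over the space of hypersurfaces. This family has dimension less than $\binom{2n}{n}<4^n$.
\end{remark}

\end{document}
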